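# Every Cocktail from a Single Shaker: A Characterisation of Payoff Sets in Multi-Objective POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which subsets of $\mathbb R^d$ are the set of expected payoff vectors of a finite partially observable Markov decision process (POMDP). For terminal rewards and for mean payoffs, these are exactly the non-empty bounded convex analytic sets. They include all non-empty compact convex sets, as well as sets that are not Borel. A single blind POMDP with two actions and one real parameter, depending only on $d$, yields all of them as the parameter and the rewards vary. Analogous results hold for reachability and Büchi objectives, for sets that avoid the relevant faces of the unit cube.

We also characterise the payoff sets of POMDPs with rational probabilities. It follows that achievability is $\Sigma^1_1$-complete and that optimal strategies may have to be non-hyperarithmetical. Finally, we answer a question of Main and Randour on continuous payoffs in the negative.

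## 1 Introduction

**The model.** In a *Markov decision process* (MDP), a controller repeatedly picks an action, and the state then changes at random according to this action. In a *partially observable MDP* (POMDP, e.g., [KLC98]), the controller sees only an observation of the state. The POMDP is *blind* if all states give the same observation. A pure strategy is then just an infinite word over the actions.

**Multi-objective POMDPs.** When plays are judged by $d$ payoff functions, each strategy has an expected payoff in $\mathbb R^d$. The set of these vectors, the *payoff set*, describes all available trade-offs. It determines the Pareto curve, the lexicographic optima and the thresholds that can be met simultaneously.

In finite MDPs, payoff sets are well understood. They are polytopes for $\omega$-regular objectives [EKVY08] and for finite total rewards [FKP12], and algorithms are built on this fact. Main and Randour [MR25] studied their structure in POMDPs. They proved that, whenever all expectations are finite, the payoff set is bounded and is the convex hull of the payoffs of pure strategies. Their theorem holds for countably many states and arbitrary measurable payoffs. One would expect *finite* POMDPs with *classical* payoffs to have much more structure, since they are described by finitely many numbers. We show that they have none.

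**A simple example.** A blind controller writes bits $w_1w_2\ldots$ A hidden process stops with probability $\frac12$ after each bit and remembers this bit. The remembered bit has expectation $x=\sum_n 2^{-n}w_n$. Run two independent such processes, with results $b_1$ and $b_2$, and pay $(b_1,1-b_1b_2)$. The expected payoff is $(x,1-x^2)$, so the Pareto curve is an arc of a parabola.

Now add a process that stops with probability $\frac12$ after each $0$, and another that does so after each $1$. Pay only once all four processes have stopped. A word gets the full payoff only if both bits occur in it infinitely often. Therefore, the new payoff set contains exactly the points of the arc whose abscissa is not a dyadic rational.

The parabola and the dyadic numbers reflect the arithmetic of this POMDP. Our goal is to replace them with an arbitrary convex surface and an essentially arbitrary subset of it, while keeping the state space finite.

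**Our contributions.** A subset of $\mathbb R^d$ is *analytic* if it is a projection of a Borel set. A *terminal payoff* depends only on which absorbing state is reached, if any. Our main result (Theorem 5.2) is the following.

> A set $C\subseteq\mathbb R^d$ is the payoff set of a finite POMDP with a terminal payoff if and only if it is non-empty, bounded, convex and analytic.

The set $C$ is realised exactly: we prescribe which boundary points are attained and which are only approached. The POMDP is blind and has two actions. Its states depend only on $d$, and its transition probabilities are fixed polynomials in one real parameter. In particular, countable state spaces and arbitrary payoffs with finite expectations yield no payoff sets beyond those of this one family.

We obtain three further groups of results.

- *Objectives* (Theorem 5.3). Among subsets of $[0,1]^d$ whose coordinates are bounded away from $1$, the achievable sets for $d$ reachability objectives are exactly the non-empty convex analytic downward-closed sets. For Büchi objectives, every non-empty convex analytic set whose closure lies in the open unit cube is a payoff set.
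- *Rational POMDPs* (Theorems 6.1 and 6.3). With rational probabilities and rewards, the payoff sets are exactly the non-empty bounded convex sets that are effectively analytic and whose closure has a computable dense sequence of rational points. Achievability and the existence of an optimal strategy are $\Sigma^1_1$-complete, and closedness of the achievable set is $\Pi^1_2$-complete. Some POMDP has optimal strategies for a reachability objective, none of which is hyperarithmetical.
- *Continuous payoffs* (Theorem 7.1). Main and Randour prove that continuous universally square integrable payoffs have closed payoff sets in finite POMDPs. They ask whether universal integrability is enough [MR25, Sect. 7]. It is not: such payoffs again yield all non-empty bounded convex analytic sets.

The main tool is Theorem 4.1. It provides one finite blind POMDP with a biased coin that, for a suitable bias, forces the controller to follow a branch of *any* given tree. Every branch can be followed at no cost at all, whereas leaving the tree at depth $n$ costs at least $\kappa^n$, where $\kappa$ depends neither on the tree nor on its alphabet.

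**Applicability.** Terminal payoffs are mean payoffs, and they can be written as total rewards after adding a few states. Our main characterisation thus also holds for mean payoffs and for universally integrable total rewards in finite POMDPs. For probabilities of objectives, we do not classify the sets that touch the faces of the unit cube excluded above. We make no attempt to minimise the number of states.

**Related work.** Threshold and approximation problems for POMDPs and probabilistic automata are undecidable [NH69, CL89, MHC03, GO10]; see [Rot24] for an exposition and [CSV11] for thresholds on infinite words. On the positive side, finite memory suffices to approximate the mean-payoff value [CSZ22], and memoryless strategies give semi-algebraic sets of value functions [AM26].

We use several ideas from this literature. Reading the digits of a real number with a probabilistic automaton goes back to Rabin [Rab63]. Testing an equality through a squared difference is the method of Nasu and Honda [NH69]. Lemma 3.2 is the test of Freivalds [Fre81], applied to counter machines as by Condon and Lipton [CL89], in the product form found in [DY18a]. Storing an oracle in a real transition parameter appears in [ADH97] and, for probabilistic verifiers, in [DY18a, DY18b]. Those protocols have bounded error, and the cancellation of this error in Section 4.2 is what makes exact payoffs possible. Obtaining $\Sigma^1_1$-hardness from a recurrence condition is classical [Har86].

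Universality theorems are known for equilibria of finite games [Dat03, LSV11, VV16], where the sets obtained are semi-algebraic. Every compact convex set is the rotation set of a continuous function on a shift [KW14], but there the function ranges over an infinite-dimensional space.

**Outline.** Section 2 fixes notation and recalls known results. Section 3 develops tools to compute with blind POMDPs, which we use in Section 4 to enforce membership in a tree. Section 5 contains the characterisation of payoff sets. Rational POMDPs are treated in Section 6 and continuous payoffs in Section 7.

## 2 Preliminaries

**Words and trees.** For an alphabet $X$, we write $X^*$, $X^\omega$ and $X^{\le\omega}$ for the sets of finite words, infinite words and all words. The prefix of length $n$ of $x=x_1x_2\ldots$ is $x_{\le n}$. A *labelling* from $A$ to $X$ maps each letter of $A$ to a letter of $X$ or to the empty word. It is applied to words letter by letter.

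A *tree* over $X$ is a non-empty prefix-closed set $T\subseteq X^*$. We write $[T]$ for the set of infinite words all of whose prefixes are in $T$. For $n\ge1$, a word $x\in X^{\le\omega}$ *leaves $T$ by level $n$* if it has fewer than $n$ letters or if $x_{\le n}\notin T$. We abbreviate "computably enumerable" by c.e.

**Convexity.** We write $\mathsf{cl}$, $\mathsf{int}$ and $\mathsf{conv}$ for closure, interior and convex hull. A convex set has the same interior and the same relative interior as its closure [Roc70, Thm. 6.3]. Let $K$ be compact and convex with $\mathbf 0\in\mathsf{int}(K)$. Its *gauge* $\gamma(\mathbf v)=\inf\{\lambda>0\mid \mathbf v\in\lambda K\}$ is subadditive and positively homogeneous. We have $K=\{\gamma\le1\}$ and $\mathsf{int}(K)=\{\gamma<1\}$.

**Analytic sets.** We refer to [Kec95, Mos09]. A subset of a Polish space is *analytic* if it is the image of a Borel subset of a Polish space under a Borel map. Analytic sets are closed under finite products, countable unions and intersections, and Borel images and preimages.

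We reserve the notation $\Sigma^1_1$ for the effective notion: a set is $\Sigma^1_1$ if it is defined, without real parameters, by an arithmetical formula preceded by existential quantifiers over reals. Complements of such sets are $\Pi^1_1$. A set is $\Pi^1_2$ if it is defined by a $\Sigma^1_1$ formula preceded by a universal quantifier over $\{0,1\}^\omega$. A closed subset of $\mathbb R^d$ is *enumerable* if it is the closure of a computable sequence of rational vectors.

We use the following standard normal form.

**Lemma 2.1.** Let $Z$ be finite and let $P\subseteq Z^\omega$ be analytic. There is a tree $T'$ over $Z\times\{0,1\}$ such that $z\in P$ if and only if $(z,y)\in[T']$ for some $y$ with infinitely many $1$s. If $P$ is $\Sigma^1_1$, then $T'$ is computable, uniformly in an index of $P$.

*Proof.* The set $P$ is the projection of $[S]$ for a tree $S$ over $Z\times\mathbb N$, which is computable in the $\Sigma^1_1$ case. Put a finite word $(z,y)$ with $y=0^{k_1}1\cdots0^{k_j}1\,0^i$ in $T'$ if and only if $(z_{\le j},k_1\ldots k_j)\in S$. ∎

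**POMDPs and strategies.** A POMDP consists of countable sets of states and actions, a probabilistic transition function and a map from states to observations. We always fix an initial state. A POMDP is *finite* if it has finitely many states and actions, and *rational* if, in addition, its probabilities are rational. A *strategy* maps the sequence of past observations and actions to a distribution over actions. It is *pure* if it never randomises. We write $\mathbb E^\sigma$ for the expectation over plays under a strategy $\sigma$.

**Payoffs.** A $d$-dimensional *payoff* $\bar f$ is a measurable map from plays to $[-\infty,+\infty]^d$. It is *universally (square) integrable* if its components are (square) integrable under every strategy from every state. The *payoff set* is
$$\mathsf{Pay}(\bar f)=\{\mathbb E^\sigma(\bar f)\mid\sigma\text{ is a strategy}\},$$
and $\mathsf{Pay}^{\mathsf{pure}}(\bar f)$ is its analogue for pure strategies.

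A *terminal payoff* is given by a set of absorbing states called *terminals*, a *reward* $\mathbf r(t)\in\mathbb R^d$ for each terminal $t$, and a *default* reward $\mathbf r_\infty$. A play is paid $\mathbf r(t)$ if it reaches $t$, and $\mathbf r_\infty$ if it reaches no terminal. A *mean payoff* is the limit inferior of the averages of weights attached to the steps of a play.

A *reachability* (resp. *Büchi*) objective asks to visit a target set of states at least once (resp. infinitely often). We identify objectives with their indicators. The *achievable set* of $d$ objectives consists of the $\mathbf q\in[0,1]^d$ that are component-wise below some element of the payoff set.

We rely on two known theorems.

**Theorem 2.2** ([MR25, Lem. 3.1, Lem. 3.2, Thm. 6.2, Thm. 7.6]).

1. A payoff is integrable under all strategies from a state if and only if the expectations of the absolute values of its components are bounded over pure strategies from this state.
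2. Let $\bar f$ be universally integrable. Then $\tau\mapsto\mathbb E^\tau(\bar f)$ is a Borel map on the Polish space of pure strategies, and $\mathsf{Pay}(\bar f)=\mathsf{conv}(\mathsf{Pay}^{\mathsf{pure}}(\bar f))$.
3. In a finite POMDP, the payoff set of a continuous universally square integrable payoff is compact.

**Theorem 2.3** ([CSZ22]). In a finite POMDP with a one-dimensional mean payoff, for every $\varepsilon>0$, some pure finite-memory strategy is $\varepsilon$-optimal.

## 3 Computing with blind POMDPs

Section 3.1 introduces terminology. Section 3.2 explains how to test certificates of membership in a c.e. language. Section 3.3 ties such certificates to the actual past of the play.

### 3.1 Automata and machines

An *automaton* over $A$ is a finite blind POMDP with action set $A$. We describe automata as finite-memory programs that read letters and toss a bounded number of hidden coins per letter. We allow an initial distribution, which one extra state removes. If values are attached to the states, the *output* on a finite word is the random value of the state reached.

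A *machine* is an automaton with a terminal payoff whose default reward is zero. When it enters a terminal, we say that it *stops*. Its *value* $M(w)$ on $w\in A^\omega$ is the expected payoff of the pure strategy $w$.

A *parametric* automaton or machine may also toss coins of bias $p\in[0,1]$. Its transition probabilities are polynomials in $p$ with rational coefficients. Its states, outputs and rewards do not depend on $p$.

**Lemma 3.1.** Let $M$ and $M'$ be machines over $A$, where $M$ has scalar rewards. There is a machine with value $M(w)M'(w)$ on every $w$. Its rewards are products of a reward of $M$ and a reward of $M'$.

*Proof.* Run both machines with independent coins. Once both have stopped, stop with the product of their rewards. ∎

### 3.2 Certificates

The following test is almost always inconclusive. When it is conclusive, it is exactly fair on valid certificates and noticeably biased on all other words.

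**Lemma 3.2** (after [Fre81, CL89, DY18a]). Let $\Gamma$ be finite and let $L\subseteq\Gamma^*$ be c.e. One can compute a finite alphabet $\Delta$, a labelling $\mathsf{in}$ from $\Delta$ to $\Gamma$, and a rational automaton over $\Delta$ with outputs in $\{-1,0,1\}$, with the following property. There is a set of *valid* words in $\Delta^*$ whose image under $\mathsf{in}$ is $L$, and the output $S$ on a word $v$ satisfies:

1. if $v$ is valid, then $\mathbb P(S\ne0)>0$ and $\mathbb E(S\mid S\neq0)=0$;
2. if $v$ is not valid and $\mathbb P(S\ne0)>0$, then $\mathbb E(S\mid S\ne0)\ge\frac19$.

*Proof.* The language $L$ is accepted by a two-counter machine with one-way input [HU79, Thm. 7.9]. Let $\Delta$ consist of its transitions and two letters $\mathtt a$ and $\mathtt b$. The labelling $\mathsf{in}$ maps a transition to the input letter it consumes, if any, and erases $\mathtt a$ and $\mathtt b$.

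A *candidate* is a word
$$t_1\,\mathtt a^{i_1}\mathtt b^{j_1}\;t_2\,\mathtt a^{i_2}\mathtt b^{j_2}\cdots t_N\,\mathtt a^{i_N}\mathtt b^{j_N}$$
in which $t_1\ldots t_N$ is a path from the initial control state to an accepting one, and the zero tests of each $t_k$ agree with $(i_{k-1},j_{k-1})$, where $i_0=j_0=0$. Candidates form a regular language.

Suppose that $t_k$ adds $e_k\in\{-1,0,1\}$ to the first counter. The correctness of this update is the equation $m=m'$ between the natural numbers $m=i_{k-1}+e_k+1$ and $m'=i_k+1$. The second counter gives similar equations. A word is *valid* if it is a candidate and all its $2N$ equations hold. Valid words are the accepting computations, so their image is $L$.

The automaton first picks a sign uniformly at random. If the sign is $-1$, it tosses $m+m'$ fair coins for each equation. If the sign is $+1$, then, independently for each equation, it tosses either $2m$ or $2m'$ fair coins, with probability $\frac12$ each. It outputs the sign if the word is a candidate and all these coins show heads. Otherwise it outputs $0$.

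This needs only finite memory. The coins are tossed while the corresponding blocks are read. At most four equations are open at any time, and for each we store the chosen side and whether a tail has occurred. The equations opened by the last two blocks are never completed and are ignored.

On a candidate, both signs are output with positive probability, and
$$\frac{\mathbb P(S=1)}{\mathbb P(S=-1)}=\prod\frac{(4^{-m}+4^{-m'})/2}{2^{-m-m'}}=\prod\frac{2^{m-m'}+2^{m'-m}}2,$$
where the products range over the equations. This ratio is $1$ if the word is valid and at least $\frac54$ otherwise. We conclude because $(\frac54-1)/(\frac54+1)=\frac19$. ∎

### 3.3 Registers and audits

Let $\Gamma$ be the disjoint union of two finite alphabets $E$ and $\Lambda$. A *stage* is a word in $E^*\Lambda$. Every $u\in\Gamma^{\le\omega}$ factors uniquely into stages $e_1\lambda_1\,e_2\lambda_2\cdots$, followed by a remainder over $E$ if there are finitely many stages. We write $u_{[n]}$ for the prefix made of the first $n$ stages.

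A *register* is a map $\rho\colon\Gamma^*\to\mathbb R^k$ such that $\rho(u)$ is the expected output on $u$ of an automaton whose outputs are rational vectors of Euclidean norm at most $1$.

We want the controller to prove again and again that the word $u$ written so far is in a language $L$. The controller presents a certificate $v$, but a finite automaton cannot check that $\mathsf{in}(v)=u$. Instead, we charge the squared distance between $\rho(u)$ and $\rho(\mathsf{in}(v))$.

**Lemma 3.3.** Let $\rho$ be a register, let $L\subseteq\Gamma^*$ be c.e. and let $0<\varepsilon\le\frac18$ be rational. There is a machine $H$ over an alphabet $A\supseteq\Gamma$, with rational rewards in $[1-5\varepsilon,1+5\varepsilon]$, that has the following properties. Here $\pi$ is the labelling that erases the letters outside $\Gamma$.

1. For all $w$, $H(w)\le1$.
2. If $u\in\Gamma^\omega$ has infinitely many stages and infinitely many prefixes in $L$, then $H(w)=1$ for some $w$ with $\pi(w)=u$.
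3. Let $n\ge1$ and $0<\delta\le\frac13$. Assume that $\|\rho(u)-\rho(u')\|_2\ge\delta$ for all $u'\in L$ and all finite prefixes $u$ of $\pi(w)$ with at least $n$ stages. Then $H(w)\le1-2^{-n}\varepsilon\delta^2$.

The construction is effective. The machine $H$ is rational (resp. parametric) if the automaton for $\rho$ is.

*Proof.* Take $\Delta$ and $\mathsf{in}$ from Lemma 3.2, and let $A$ be the disjoint union of $\Gamma$, $\Delta$ and $\{\#\}$. The machine has the following components, all with independent coins.

- It is initially asleep. While asleep, it wakes with probability $\frac12$ after each letter of $\Lambda$. Equivalently, it wakes after stage $J$, if this stage exists, where $\mathbb P(J=j)=2^{-j}$ for $j\geq 1$.
- It runs two copies of the automaton for $\rho$ on $\pi(w)$.
- It runs the automaton of Lemma 3.2 on the letters of $\Delta$, and two more copies of the automaton for $\rho$ on their images under $\mathsf{in}$. These three automata are restarted after each letter outside $\Delta$.

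Consider a position $t$ with $w_t=\#$. Let $u_t=\pi(w_{\le t})$, and let $v_t$ be the longest suffix of $w_{\le t-1}$ in $\Delta^*$. At this position the machine holds two outputs $V_1,V_2$ with expectation $\rho(u_t)$, two outputs $V_1',V_2'$ with expectation $\rho(\mathsf{in}(v_t))$, and the output $S_t$ of the test on $v_t$. If it is awake and $S_t\ne0$, it stops with reward $1-\varepsilon Z_t$, where
$$Z_t=S_t+\langle V_1-V_1',\,V_2-V_2'\rangle\in[-5,5].$$

Let $\tau$ be the stopping position. It is determined by $J$ and the variables $S_t$. These are mutually independent, and independent of all copies of the automaton for $\rho$. Hence, conditionally on any event $\{\tau=t,\,J=j\}$ of positive probability, the expectation of $Z_t$ is
$$\ell_t=\mathbb E(S_t\mid S_t\ne0)+\|\rho(u_t)-\rho(\mathsf{in}(v_t))\|_2^2\ \ge0 .$$
We obtain
$$1-H(w)=\mathbb P(\tau=\infty)+\varepsilon\sum_t\mathbb P(\tau=t)\,\ell_t,\tag{3.1}$$
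which proves Item 1.

For Item 2, we insert a block $(v\#)^k$ into $u$ after each prefix $u'\in L$. Here $v$ is a valid word with $\mathsf{in}(v)=u'$, and $k$ is so large that the block stops an awake machine with probability at least $\frac12$. On the resulting word, the machine almost surely wakes and then almost surely stops. All the $\ell_t$ vanish, so $H(w)=1$.

For Item 3, consider the event $J\ge n$, which has probability at least $2^{-n}$. On this event, either $\tau=\infty$, or $\tau$ is a position $t$ such that $u_t$ has at least $n$ stages. For such $t$, we have $\ell_t\ge\frac19\ge\delta^2$ if $v_t$ is not valid. If $v_t$ is valid, then $\mathsf{in}(v_t)\in L$, and $\ell_t\ge\delta^2$ by assumption. The claim follows from (3.1). ∎

## 4 Enforcing membership in a tree

For this section, we fix a non-empty finite alphabet $X$ and a rational $0<\eta\le1$. We let
$$\kappa=2^{-24}\eta .$$
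An *$\eta$-guard* for a tree $T$ over $X$ is a machine $G$ over some alphabet $A$, together with a labelling $\mathsf{out}$ from $A$ to $X$, such that:

- **(G1)** the rewards of $G$ are rationals in $[0,1+\eta]$, and $G(w)\le1$ for all $w$;
- **(G2)** for every $x\in[T]$, there is a word $w$ with $\mathsf{out}(w)=x$ and $G(w)=1$;
- **(G3)** if $\mathsf{out}(w)$ leaves $T$ by level $n$, then $G(w)\le1-\kappa^n$.

It will be essential that $\kappa$ does not depend on $X$.

**Theorem 4.1.**

1. Every c.e. tree over $X$ has a rational $\eta$-guard, which can be computed from an index of the tree.
2. There are a parametric machine $G_p$ and a labelling, depending only on $X$ and $\eta$, such that for *every* tree $T$ over $X$ there is $0<p<1$ for which they form an $\eta$-guard for $T$.

We prove the two items in Sections 4.1 and 4.2. In both, we let $c=\frac1{32}$ and $\varepsilon=\eta/8$. For all $n\ge1$,
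$$2^{-n}\varepsilon\,c^{2n+2}=2^{-11n-13}\eta\ge\kappa^n.\tag{4.1}$$

**Sampling a stage.** Suppose that an automaton outputs, on a stage $e\lambda$, a rational vector of norm at most $31$ with expectation $\psi(e\lambda)$. Then $u\mapsto\sum_n c^n\psi(e_n\lambda_n)$, where the sum ranges over the stages of $u$, is a register. Indeed, consider the following *sampler*. It runs the automaton afresh on each stage. At the end of a stage, if nothing is stored yet, it stores the output divided by $31$ with probability $1-c$. It outputs the stored vector, or $\mathbf 0$ if there is none. Stage $n$ thus has weight $c^{n-1}(1-c)/31=c^n$.

**Coding words.** Let $(\mathbf b_a)_{a\in X}$ be the standard basis of $\mathbb R^X$, and let $\mathsf{code}(x)=\sum_n c^n\mathbf b_{x_n}$ for $x\in X^*$. If $x$ has at least $n$ letters and $x'$ does not start with $x_{\le n}$, then
$$\|\mathsf{code}(x)-\mathsf{code}(x')\|_2\ge c^{n+1}.\tag{4.2}$$
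To see this, let $m\le n$ be the first position at which $x'$ has no letter or differs from $x$. Coordinate $x_m$ of the difference is at least $c^m-\sum_{k>m}c^k=\frac{30}{31}c^m$.

### 4.1 Computably enumerable trees

*Proof of Theorem 4.1, Item 1.* Apply Lemma 3.3 with $E=\emptyset$, $\Lambda=X$, $\rho=\mathsf{code}$ and $L=T$. Let $G=H$ and $\mathsf{out}=\pi$. Items 1 and 2 of the lemma give (G1) and (G2).

Suppose that $\mathsf{out}(w)$ leaves $T$ by level $n$. If $u$ is a prefix of $\mathsf{out}(w)$ with at least $n$ letters, then no word of $T$ starts with $u_{\le n}$. By (4.2), Item 3 applies with $\delta=c^{n+1}$, and (4.1) gives (G3). ∎

### 4.2 Arbitrary trees

**Proof overview.** We encode the tree in the bias $p$, using nested intervals. In stage $n$, the controller must run an experiment that raises an alarm if $p$ is outside the interval corresponding to the claimed first $n$ levels of the tree. The audit of Lemma 3.3 checks that the right experiments are run.

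We cannot simply charge for alarms. Even a truthful claim raises a false alarm with positive probability, whereas (G2) tolerates no loss. We therefore let the controller announce a *correction* in each stage. We charge only for the square of the total *drift*, which is the discounted sum of the differences between alarm probabilities and corrections. A truthful controller can make the drift vanish exactly.

We must then prevent corrections from hiding a justified alarm. To this end, the audit also checks that the corrections would be appropriate for some bias $p'$ under which all claims are true. A second coordinate of the drift measures $p-p'$. The first false claim shifts the first coordinate. Earlier stages can offset this shift only if $p'$ is far from $p$, and this shows in the second coordinate.

**Experiments.** We need control over the derivative of the alarm probability as well as over its value.

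**Lemma 4.2.** There is a parametric automaton over a three-letter alphabet $E$, with outputs in $\{0,1\}$, whose expected output $\xi(e,p)$ on $e\in E^*$ has the following property. Given rationals $0<a'<a<b<b'<1$, one can compute a word $e$ such that:

1. for $p\in[a,b]$, we have $\xi(e,p)\le\frac14$ and $|\partial_p\xi(e,p)|\le1$;
2. for $p\le a'$ and for $p\ge b'$, we have $\xi(e,p)\ge\frac34$.

*Proof.* Let $E=\{\mathtt t,\mathtt e,\mathtt s\}$. The letter $\mathtt t$ tosses a coin that shows heads with probability $p$. The letter $\mathtt e$ ends a *trial*, which *succeeds* if all tosses since the previous trial were heads. The output is $0$ if some trial before the first $\mathtt s$ succeeds and no later trial succeeds. It is $1$ otherwise.

Let $\mu=(a'+a)/2$ and $\nu=(b+b')/2$. For $k\ge1$, let $M=\lceil\mu^{-k}\rceil$, $N=\lceil\nu^{-k}\rceil$ and $e=(\mathtt t^k\mathtt e)^M\,\mathtt s\,(\mathtt t^k\mathtt e)^N$. Then
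$$1-\xi(e,p)=(1-\phi(p))\,\chi(p),\qquad\text{where }\phi(p)=(1-p^k)^M\text{ and }\chi(p)=(1-p^k)^N.$$
On $[a,b]$, we have
$$\phi\le\exp\bigl(-(a/\mu)^k\bigr),\quad|\phi'|\le kM\exp\bigl(1-(a/\mu)^k\bigr),\quad1-\chi\le Nb^k,\quad|\chi'|\le kNb^{k-1}.$$
For $p\le a'$, we have $1-\phi\le M(a')^k$. For $p\ge b'$, we have $\chi\le\exp(-(b'/\nu)^k)$. Since $M\le2\mu^{-k}$ and $N\le2\nu^{-k}$, these six bounds tend to $0$ as $k$ grows. It suffices to compute a $k$ for which all of them are below $\frac18$. ∎

**Encoding trees.** Let $\mathcal T_n$ be the finite set of trees over $X$ whose words have length at most $n$. For a tree $F$, let $F_n\in\mathcal T_n$ be its set of words of length at most $n$.

By induction on $n$, we computably choose closed intervals $I_n(F)\subseteq[\frac14,\frac34]$, for $F\in\mathcal T_n$, with distinct rational endpoints. We require that intervals of the same level $n$ be pairwise disjoint, and that $I_{n+1}(F)\subseteq I_n(F_n)$. We say that $p$ *encodes* a tree $T$ if $p\in I_n(T_n)$ for all $n$. By compactness, every tree is encoded by some $p$.

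Let $e(n,F)$ be the word given by Lemma 4.2 for $[a,b]=I_n(F)$, where $a'$ and $b'$ are computably chosen so that $[a',b']$ meets no other interval of level $n$.

**Drift.** The set of corrections is $\Omega=\bigl(\frac1{64}\mathbb Z\cap[-1,2]\bigr)^2$. We let $\Lambda=X\times\Omega$ and $\Gamma=E\cup\Lambda$. The labelling $\mathsf{out}$ maps $(x,\mathbf s)\in\Lambda$ to $x$ and erases all other letters. For $u\in\Gamma^{\le\omega}$ with stages $e_n\,(x_n,\mathbf s_n)$, the *drift* of $u$ is
$$Y_p(u)=\sum_n c^n\Bigl(\bigl(\xi(e_n,p),\,p\bigr)-\mathbf s_n\Bigr)\in\mathbb R^2 .$$
The $n$-th term has maximum norm at most $2c^n$. Therefore, if $u'$ is a prefix of $u$ with at least $n$ stages, then
$$\|Y_p(u)-Y_p(u')\|_\infty\le\tfrac2{31}c^n.\tag{4.3}$$

Let $L$ be the set of words $u=e_1(x_1,\mathbf s_1)\cdots e_N(x_N,\mathbf s_N)$, with $N\ge1$, for which there exist $F\in\mathcal T_N$ and a rational $p'\in I_N(F)$ such that:

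- **(L1)** $x_1\ldots x_N\in F$;
- **(L2)** $e_n=e(n,F_n)$ for $1\le n\le N$;
- **(L3)** $\|Y_{p'}(u_{[n]})\|_\infty<c^n/32$ for $1\le n\le N$.

The language $L$ is c.e. and depends only on $X$. In the next two lemmas, $T$ is a tree and $p$ encodes $T$.

**Lemma 4.3.** For every $x\in[T]$, there is $u\in\Gamma^\omega$ such that $\mathsf{out}(u)=x$, $Y_p(u)=\mathbf 0$ and $u_{[N]}\in L$ for all $N\ge1$.

*Proof.* Let $e_n=e(n,T_n)$ and $\mathbf y_0=\mathbf 0$. We inductively choose $\mathbf s_n\in\Omega$ such that
$$\mathbf y_n=32\,\mathbf y_{n-1}+\bigl(\xi(e_n,p),p\bigr)-\mathbf s_n$$
satisfies $\|\mathbf y_n\|_\infty\le\frac1{64}$. This is possible because the sum of the first two terms lies in $[-\frac12,\frac32]^2$.

Let $u$ have the stages $e_n(x_n,\mathbf s_n)$. Then $Y_p(u_{[n]})=c^n\mathbf y_n$, so $Y_p(u)=\mathbf 0$. Fix $N$. Conditions (L1) and (L2) hold for $u_{[N]}$ with $F=T_N$. The finitely many strict inequalities of (L3) hold at $p$. By continuity, they hold at every rational $p'\in I_N(T_N)$ that is close enough to $p$. ∎

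**Lemma 4.4.** If $u\in L$ has at least $n$ stages and $\mathsf{out}(u)_{\le n}\notin T$, then $\|Y_p(u)\|_\infty\ge c^n/7$.

*Proof.* Let $F$ and $p'$ witness that $u\in L$. By (L1), we have $F_n\ne T_n$. Let $m$ be least with $F_m\ne T_m$, so that $1\le m\le n$.

For $1\le k<m$, both $p$ and $p'$ lie in $I_k(F_k)$. By (L2) and Lemma 4.2,
$$|\xi(e_k,p)-\xi(e_k,p')|\le|p-p'|.$$
At level $m$, the number $p'$ lies in $I_m(F_m)$, whereas $p$ lies in another interval of that level. Hence $\xi(e_m,p)-\xi(e_m,p')\ge\frac12$.

Write $(d_1,d_2)=Y_p(u_{[m]})-Y_{p'}(u_{[m]})$. The corrections cancel in this difference, and we obtain
$$|d_2|=|p-p'|\sum_{k=1}^m c^k\qquad\text{and}\qquad d_1\ge\frac{c^m}2-|d_2| .$$
Thus $\max(|d_1|,|d_2|)\ge c^m/4$. By (L3) and (4.3),
$$\|Y_p(u)\|_\infty\ge\Bigl(\frac14-\frac1{32}-\frac2{31}\Bigr)c^m\ge\frac{c^m}7\ge\frac{c^n}7 .\qquad∎$$

**Formal construction and proof.** The map
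$$\rho_p(u)=\bigl(\mathsf{code}(\mathsf{out}(u)),\,Y_p(u)\bigr)$$
is a register computed by a parametric sampler. On a stage $e(x,\mathbf s)$, the underlying automaton outputs $(\mathbf b_x,(i,j)-\mathbf s)$, where $i$ is the output of the experiment $e$ and $j\in\{0,1\}$ is one toss of the coin of bias $p$. This vector has norm at most $3$.

Let $H_p$ be the machine given by Lemma 3.3 for $\rho_p$, $L$ and $\varepsilon$, and let $A$ be its alphabet. We extend $\mathsf{out}$ to $A$ by erasing the letters outside $\Gamma$.

A second machine $B_p$ over $A$ runs two independent copies of the sampler on $\pi(w)$. Let $W_1$ and $W_2$ be the last two coordinates of the vectors they eventually store, with the value $\mathbf 0$ for a copy that never stores anything. Both have expectation $Y_p(\pi(w))$. Once both copies have stored a vector, $B_p$ stops with reward $1-\varepsilon\langle W_1,W_2\rangle$. Therefore
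$$B_p(w)=\mathbb P(B_p\text{ stops})-\varepsilon\,\|Y_p(\pi(w))\|_2^2,\tag{4.4}$$
and $B_p$ stops almost surely if $\pi(w)$ has infinitely many stages.

*Proof of Theorem 4.1, Item 2.* Let $G_p$ be the product of $H_p$ and $B_p$ (Lemma 3.1). It depends only on $X$ and $\eta$. Let $T$ be a tree and let $p$ encode $T$.

The rewards of $G_p$ are non-negative and at most $(1+5\varepsilon)(1+\varepsilon)\le1+\eta$. Both factors have values in $[0,1]$. This gives (G1). Property (G2) follows from Lemma 4.3, Item 2 of Lemma 3.3 and (4.4).

For (G3), suppose that $\mathsf{out}(w)$ leaves $T$ by level $n$. If $\|Y_p(\pi(w))\|_\infty\ge c^{n+1}$, then $B_p(w)\le1-\kappa^n$ by (4.4) and (4.1), and we are done. Assume the contrary. We verify the assumption of Item 3 of Lemma 3.3 with $\delta=c^{n+1}$.

Let $u'\in L$, and let $u$ be a finite prefix of $\pi(w)$ with at least $n$ stages. Then $\mathsf{out}(u)_{\le n}\notin T$. By (4.3),
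$$\|Y_p(u)\|_\infty\le\Bigl(\frac1{32}+\frac2{31}\Bigr)c^n\le\frac{c^n}{10}.$$
If $\mathsf{out}(u')$ does not start with $\mathsf{out}(u)_{\le n}$, then the codes are at distance at least $c^{n+1}$ by (4.2). Otherwise, Lemma 4.4 applies to $u'$, and the drifts are at distance at least $(\frac17-\frac1{10})c^n\ge c^{n+1}$. In both cases, $\|\rho_p(u)-\rho_p(u')\|_2\ge c^{n+1}$. Lemma 3.3 and (4.1) yield $H_p(w)\le1-\kappa^n$. ∎

## 5 The characterisation of payoff sets

Section 5.1 turns guards into machines with a prescribed set of values. Section 5.2 proves the main theorem, and Section 5.3 treats reachability and Büchi objectives.

### 5.1 From guards to convex sets

**Proof overview.** The controller spells out the desired vector in a very large base $1/\theta$, together with a witness that this vector belongs to $C$. The payoff is the vector multiplied by two factors in $[0,1]$. The first factor is a guard, which checks that the digits stay near the closure of $C$ and that the witness is correct so far. The second factor equals $1$ only if the witness has infinitely many $1$s.

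A controller who first cheats at level $n$ moves the vector outwards by an amount of order $\theta^{n-1}$. The guard pulls it inwards by $\kappa^n$. A smaller $\theta$ requires more digits, but $\kappa$ does not depend on the number of digits. We can therefore ensure that cheating always leads to the interior.

**Formal statement and proof.** We fix the following data:

- a compact convex set $K$ with $[-\alpha,\alpha]^d\subseteq K\subseteq[-\beta,\beta]^d$, where $0<\alpha\le\beta$ are rational;
- a rational $0<\eta\le1$, and the numbers $\kappa=2^{-24}\eta$ and $\theta=\kappa^2\alpha/(5\beta)$;
- a non-empty finite set $Z$ of *digits* and a map $g\colon Z\to K$.

For $z\in Z^{\le\omega}$, we let $\mathsf{val}(z)=\sum_n\theta^{n-1}g(z_n)$.

**Lemma 5.1.** Let $C\subseteq K\cap\mathsf{val}(Z^\omega)$ be analytic. There is a machine $M$, over an alphabet $A$, such that
$$C\subseteq\{M(w)\mid w\in A^\omega\}\subseteq C\cup\mathsf{int}(K).$$
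Its rewards have the form $\lambda g(z)$, with $z\in Z$ and $\lambda\in[0,1+2\eta]$ rational. Furthermore:

1. its underlying automaton can be taken in a parametric family that depends only on $Z$, $\eta$, $\alpha$ and $\beta$;
2. if $C$ is $\Sigma^1_1$, $K$ is enumerable and $g$ has rational values, then $M$ can be taken rational, and can be computed from the above data and indices for $C$ and $K$.

*Proof.* Let $\gamma$ be the gauge of $K$ and let $h=\beta/\alpha\geq 1$. For $\mathbf v\in K$, we have $\gamma(\mathbf v)\le1$ and $\gamma(-\mathbf v)\le h$. Hence, if $z\in Z^{\le\omega}$ has at least $n$ letters, then
$$\bigl|\gamma(\mathsf{val}(z))-\gamma(\mathsf{val}(z_{\le n}))\bigr|\le2h\theta^n.\tag{5.1}$$
Call a word $z\in Z^n$ *near* if $\gamma(\mathsf{val}(z))<1+3h\theta^n$. The empty word is near. By (5.1), all prefixes of an infinite word with value in $K$ are near. Conversely, we claim that if $z\in Z^{\le\omega}$ has a near prefix of length $n\ge0$, then
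$$\gamma(\mathsf{val}(z))\le1+\kappa^{n+1}.\tag{5.2}$$
For $n=0$, the left side is at most $1/(1-\theta)\le1+\kappa$. For $n\ge1$, it is at most $1+5h\theta^n=1+\kappa^2\theta^{n-1}$ by (5.1), and $\theta\le\kappa$. This proves the claim.

The set $P=\{z\in Z^\omega\mid\mathsf{val}(z)\in C\}$ is analytic. Let $T'$ be the tree over $X=Z\times\{0,1\}$ given by Lemma 2.1. Let $T$ be the tree of all $(z,y)\in T'$ such that every prefix of $z$ is near. Let $G$ be an $\eta$-guard for $T$, with alphabet $A$.

For $w\in A^\omega$, write $\mathsf{out}(w)=(z,y)$. We define two more machines over $A$.

- At each letter $1$ of $y$, the machine $N$ stops with probability $\frac12$ and reward $1$. Thus $N(w)\in[0,1]$, and $N(w)=1$ if and only if $y$ has infinitely many $1$s.
- At each digit $z_n$, the machine $Q$ stops with probability $1-\theta$ and reward $g(z_n)/(1-\theta)$. Thus $Q(w)=\mathsf{val}(z)$.

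By Lemma 3.1, there is a machine with
$$M(w)=G(w)\,N(w)\,\mathsf{val}(z).$$
Its rewards have the required form because $(1+\eta)/(1-\theta)\le1+2\eta$.

We prove the first inclusion. Let $\mathbf q\in C$. Choose $z\in P$ with $\mathsf{val}(z)=\mathbf q$, and $y$ with infinitely many $1$s such that $(z,y)\in[T']$. Since $\mathbf q\in K$, we have $(z,y)\in[T]$. Property (G2) provides a word $w$ with $M(w)=\mathbf q$.

For the second inclusion, let $w$ be arbitrary. Assume first that $(z,y)\notin[T]$, and let $n\ge1$ be least such that $(z,y)$ leaves $T$ by level $n$. Then $z$ has a near prefix of length $n-1$. By (G3) and (5.2),
$$\gamma(M(w))\le(1-\kappa^n)(1+\kappa^n)<1,$$
so $M(w)\in\mathsf{int}(K)$.

Assume now that $(z,y)\in[T]$. Then $\gamma(\mathsf{val}(z))\le1$ by (5.2). If $G(w)N(w)<1$, then again $M(w)\in\mathsf{int}(K)$. Otherwise, $y$ has infinitely many $1$s. In that case $z\in P$ and $M(w)=\mathsf{val}(z)\in C$.

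Item 1 follows by taking $G$ from Item 2 of Theorem 4.1. For Item 2, note that $P$ is $\Sigma^1_1$, so $T'$ is computable. Let $(\mathbf q_i)$ be a computable rational sequence with closure $K$. A word $z\in Z^n$ is near if and only if the rational vector $\mathsf{val}(z)/(1+3h\theta^n)$ lies in $\mathsf{int}(K)$. This holds if and only if the vector is interior to the convex hull of finitely many $\mathbf q_i$, which is a c.e. condition. Hence $T$ is c.e., and we take $G$ from Item 1 of Theorem 4.1. ∎

### 5.2 Terminal payoffs

**Theorem 5.2.** For every $d\ge1$, there is a parametric finite blind POMDP $\mathfrak U_d(p)$ with two actions such that the following assertions are equivalent for all $C\subseteq\mathbb R^d$.

1. The set $C$ is non-empty, bounded, convex and analytic.
2. For some $0<p<1$ and some terminal payoff $\bar f$ on $\mathfrak U_d(p)$, we have $C=\mathsf{Pay}(\bar f)=\mathsf{Pay}^{\mathsf{pure}}(\bar f)$.
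3. The set $C$ is the payoff set of a terminal payoff in a finite POMDP.
4. The set $C$ is the payoff set of a universally integrable payoff in a countable POMDP.

*Proof.* Item 2 implies Item 3, which implies Item 4.

Assume Item 4. By Theorem 2.2, the set $C$ is non-empty, bounded and convex. By the same theorem and Carathéodory's theorem, $C$ is the image of the Borel map
$$(\lambda_0,\dots,\lambda_d,\tau_0,\dots,\tau_d)\mapsto\sum_{i=0}^d\lambda_i\,\mathbb E^{\tau_i}(\bar f),$$
where $(\lambda_i)$ ranges over the standard simplex and the $\tau_i$ over pure strategies. Thus $C$ is analytic, and Item 1 holds.

Assume Item 1. We first normalise $C$. Let $d'$ be its dimension and let $C_0\subseteq\mathbb R^{d'}$ be an affine copy of $C$. The set $C'=C_0\times[-1,1]^{d-d'}$ is bounded, convex and analytic, it has non-empty interior, and $C=\varphi(C')$ for an affine map $\varphi$. John's theorem [Joh48] states that every compact convex subset of $\mathbb R^d$ with non-empty interior has an affine copy lying between the Euclidean balls of radii $1$ and $d$ centred at the origin. We may thus assume that $K=\mathsf{cl}(C')$ satisfies the assumptions of Section 5.1 with $\alpha=1/d$ and $\beta=d$. We take $\eta=1$.

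Cover $[-\beta,\beta]^d$ by a finite set $Z$ of axis-parallel cubes of side $\theta\alpha$. This set depends only on $d$. For $z\in Z$, let $g(z)$ be a point of $K$ in the cube $z$ if there is one, and $\mathbf 0$ otherwise. Every $\mathbf q\in K$ can be written as $g(z)+\theta\mathbf q'$ with $\|\mathbf q'\|_\infty\le\alpha$, and then $\mathbf q'\in K$. By iterating, we obtain $K\subseteq\mathsf{val}(Z^\omega)$.

We apply Lemma 5.1 to $C'$. Since $C'$ is convex, it contains $\mathsf{int}(K)$. The set of values of the resulting machine is therefore exactly $C'$. Its underlying automaton belongs to a parametric family that depends only on $d$. We apply $\varphi$ to all rewards, including the default reward. This gives a terminal payoff with $\mathsf{Pay}^{\mathsf{pure}}(\bar f)=C$.

To obtain two actions, fix a surjection from some $\{0,1\}^k$ onto the alphabet. The POMDP $\mathfrak U_d(p)$ reads bits in blocks of length $k$ and simulates one letter per block. This does not change the set of pure payoffs. Finally, $\mathsf{Pay}(\bar f)=\mathsf{conv}(C)=C$ by Theorem 2.2. ∎

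### 5.3 Reachability and Büchi objectives

A set $D\subseteq[0,1]^d$ is *downward-closed* if $\mathbf 0\le\mathbf v\le\mathbf q$ and $\mathbf q\in D$ imply $\mathbf v\in D$.

**Theorem 5.3.** Let $\delta>0$.

1. A set $D\subseteq[0,1-\delta]^d$ is the achievable set of $d$ reachability objectives in a finite POMDP if and only if it is non-empty, convex, analytic and downward-closed.
2. A set $C\subseteq[\delta,1-\delta]^d$ is the payoff set of $d$ Büchi objectives in a finite POMDP if and only if it is non-empty, convex and analytic.

In both cases, the POMDP can be taken blind.

*Proof.* The conditions are necessary by Theorem 5.2. For Item 1, note that the achievable set is a projection of the convex analytic set $\{(\mathbf v,\mathbf q)\mid\mathbf 0\le\mathbf v\le\mathbf q,\ \mathbf q\in\mathsf{Pay}(\bar f)\}$.

For sufficiency, we use the following device. The *lottery* of $\mathbf q\in[0,1]^d$ draws a set $J\subseteq\{1,\dots,d\}$ that contains each $j$ independently with probability $q_j$.

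*Item 1.* A coordinate that vanishes on $D$ is realised by an empty target, so we may assume that there is none. By convexity and downward closure, $[0,\alpha]^d\subseteq D$ for some rational $\alpha>0$. The set $\mathsf{cl}(D)$ is also convex and downward-closed. It follows that
$$K=\{\mathbf v\in\mathbb R^d\mid(|v_1|,\dots,|v_d|)\in\mathsf{cl}(D)\}$$
is compact and convex. We take $\beta=1$, and $\eta$ such that $(1+2\eta)(1-\delta)\le1$. We let $Z=\mathsf{cl}(D)\cap(\theta\alpha\mathbb N)^d$, and we let $g$ be the inclusion map.

By rounding down, every $\mathbf q\in\mathsf{cl}(D)$ can be written as $z+\theta\mathbf q'$ with $z\in Z$ and $\mathbf q'\in[0,\alpha]^d\subseteq D$. Hence $D\subseteq\mathsf{val}(Z^\omega)$. Lemma 5.1 applied to $D$ yields a machine with rewards in $[0,1]^d$. A non-negative vector in $\mathsf{int}(K)$ is strictly below a point of $\mathsf{cl}(D)$ in every coordinate. It is thus below a point of $D$, so it lies in $D$. The set of values of the machine is therefore exactly $D$.

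We now let each terminal move to a new absorbing state $J$, drawn from the lottery of its reward. The $j$-th target consists of the states $J$ with $j\in J$. The payoff set and the achievable set of these objectives both equal $D$.

*Item 2.* We follow the proof of Theorem 5.2, but we take $\eta$ so small that $\varphi((1+2\eta)K)\subseteq[0,1]^d$. This is possible because $\varphi(K)=\mathsf{cl}(C)\subseteq[\delta,1-\delta]^d$. We obtain a terminal payoff with payoff set $C$ whose rewards, including the default reward, lie in $[0,1]^d$.

We add a hidden component $J$ to the state. It is initially drawn from the lottery of the default reward. It is drawn once more upon entering a terminal, from the lottery of the reward of this terminal. The $j$-th Büchi target consists of the states with $j\in J$. Under every strategy, the probabilities of these objectives form the expected terminal payoff. ∎

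## 6 Rational POMDPs

There are only countably many rational POMDPs, and these are the inputs of algorithms. We characterise their payoff sets in Section 6.1, and derive consequences for decision problems and strategies in Section 6.2.

### 6.1 The effective characterisation

**Theorem 6.1.**

1. A set $C\subseteq\mathbb R^d$ is the payoff set of a terminal payoff with rational rewards in a rational POMDP if and only if it is non-empty, bounded, convex and $\Sigma^1_1$, and its closure is enumerable.
2. Let $\delta>0$. A set $D\subseteq[0,1-\delta]^d$ is the achievable set of $d$ reachability objectives in a rational POMDP if and only if it is non-empty, convex, downward-closed and $\Sigma^1_1$, and its closure is enumerable.

In both cases, the POMDP can be taken blind.

*Proof.* We start with necessity. For reachability objectives, we record in the state, hidden from the controller, which targets have been visited. In both settings, we can then attach rational vectors to the states so that, along every play, these vectors are eventually equal to the payoff $\bar f$ of the play.

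It follows that $\mathbb E^\sigma(\bar f)$ is the limit of the expected vector at step $n$, which is computable from $\sigma$ and $n$. The relation $\mathbb E^\sigma(\bar f)=\mathbf q$ is thus arithmetical in $(\sigma,\mathbf q)$. Hence the payoff set and the achievable set are $\Sigma^1_1$.

A pure finite-memory strategy induces a finite rational Markov chain, so its expected payoff is rational and computable. Let $(\mathbf q_i)$ enumerate the rational convex combinations of such payoffs. The closure $K$ of this sequence is convex and is included in $\mathsf{cl}(\mathsf{Pay}(\bar f))$.

Suppose that some $\mathbf q\in\mathsf{Pay}(\bar f)$ is not in $K$. Then a linear form $x^*$ satisfies $x^*(\mathbf q)>\sup_Kx^*$. The payoff $x^*\circ\bar f$ is a mean payoff, so this contradicts Theorem 2.3. Hence $\mathsf{cl}(\mathsf{Pay}(\bar f))=K$ is enumerable. For the achievable set, we enumerate instead the rational vectors of $[0,1]^d$ that are below some $\mathbf q_i$.

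We turn to sufficiency in Item 1. Let $(\mathbf q_i)$ be a computable rational sequence with closure $K=\mathsf{cl}(C)$. If $K$ is a point, then it is rational and the claim is clear. Otherwise, finitely many $\mathbf q_i$ form an affine basis of the affine span of $C$. Their barycentre is a rational point of the relative interior of $K$. Using rational coordinates on this affine span, we may assume that $\mathbf 0\in\mathsf{int}(K)$.

Choose $\alpha$ and $\beta$ as in Section 5.1, and let $\eta=1$. By compactness, there is a finite set $Z$ of vectors $\mathbf q_i$ such that every point of $K$ is within $\theta\alpha$ of $Z$ in the maximum norm. With $g$ the inclusion map, we have $K\subseteq\mathsf{val}(Z^\omega)$ as before. Item 2 of Lemma 5.1 gives a rational machine whose set of values is $C$. We return to the original coordinates by changing the rewards.

For Item 2, the set $K$ in the proof of Theorem 5.3 is enumerable, and the digits are rational. Item 2 of Lemma 5.1 thus makes that whole construction rational. ∎

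**Remark 6.2.** For $d=1$, we obtain the following. A number $0<v<1$ is the optimal reachability probability of a rational POMDP if and only if it is the supremum of a computable sequence of rationals. Every such $v$, computable or not, is attained in one POMDP (take $D=[0,v]$) and is not attained in another (take $D=[0,v[$). ◁

### 6.2 Decision problems and strategy complexity

The proof of Theorem 6.1 shows that the convex hull of the payoffs of pure finite-memory strategies is dense in the payoff set. By Carathéodory's theorem, every vector in the relative interior of the payoff set is therefore obtained by mixing at most $d+1$ such strategies. The situation on the boundary is very different. Below, completeness refers to computable many-one reductions.

**Theorem 6.3.** Consider rational POMDPs with reachability objectives.

1. Deciding whether a rational vector is achievable is $\Sigma^1_1$-complete, already for one objective. Deciding whether one objective admits an optimal strategy is also $\Sigma^1_1$-complete.
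2. Deciding whether the achievable set is closed is $\Pi^1_2$-complete, already for two objectives. For some POMDP with two objectives, the achievable set is not Borel.
3. Some POMDP with one objective has an optimal strategy, but no hyperarithmetical optimal strategy, whether pure or randomised.

The hardness results and the examples hold for blind POMDPs.

*Proof.* We first prove the upper bounds. Uniformly in the POMDP, the proof of Theorem 6.1 shows that the achievable set is $\Sigma^1_1$ and that its closure is arithmetical. The achievable set is closed if and only if every vector in its closure is achievable, which is a $\Pi^1_2$ statement. A strategy is optimal if and only if it is at least as good as every pure finite-memory strategy, which is an arithmetical property of the strategy.

For the lower bounds, we use families of sets $D_n$ that are uniformly $\Sigma^1_1$ and share the same enumerable closure. The data $K$, $\alpha$, $\beta$, $\eta$ and $Z$ in the proof of Theorem 5.3 can then be fixed once and for all. By Item 2 of Lemma 5.1, a blind rational POMDP $\mathfrak P_n$ with achievable set $D_n$ can be computed from $n$.

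*Item 1.* Let $P\subseteq\mathbb N$ be $\Sigma^1_1$-complete. Let $D_n=[0,\frac12]$ if $n\in P$, and $D_n=[0,\frac12[$ otherwise. The optimal probability in $\mathfrak P_n$ is $\frac12$, and it is attained if and only if $n\in P$.

*Item 2.* Let $O$ be the intersection of $[0,1]^2$ with the closed disc of radius $\frac12$ centred at the origin. For $x\in\{0,1\}^\omega$, let $j(x)=\frac12(\cos t,\sin t)$, where $t=\sum_k3^{-k}x_k$. The map $j$ is a computable injection into the boundary arc of $O$, and its image $R$ is effectively closed. For a $\Sigma^1_1$ set $P\subseteq\{0,1\}^\omega$, let
$$D(P)=(O\setminus R)\cup j(P).$$
This set is $\Sigma^1_1$ and has closure $O$. It is convex and downward-closed, because the points removed from $O$ are both extreme and maximal. It is closed if and only if $P=\{0,1\}^\omega$, and it is not Borel if $P$ is not Borel. Non-Borel $\Sigma^1_1$ sets exist, which gives the example. Every $\Pi^1_2$ subset of $\mathbb N$ has the form $\{n\mid P_n=\{0,1\}^\omega\}$ with $P_n$ uniformly $\Sigma^1_1$. Taking $D_n=D(P_n)$ gives the reduction.

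*Item 3.* By Kleene's theorem on restricted quantification [Mos09, 4D.3], if $\Phi(n,\sigma)$ is $\Pi^1_1$, then so is the statement that $\Phi(n,\sigma)$ holds for some hyperarithmetical $\sigma$. For the POMDPs of Item 1, the set of $n$ such that some hyperarithmetical strategy attains $\frac12$ in $\mathfrak P_n$ is thus a $\Pi^1_1$ subset of $P$. As $P$ is not $\Pi^1_1$, this subset is proper. Any $n$ in the difference gives the required POMDP. ∎

## 7 Continuous payoffs

A payoff is *continuous* if it is continuous as a map from plays, with the product topology, to $[-\infty,+\infty]^d$. Main and Randour ask whether Item 3 of Theorem 2.2 extends to all continuous universally integrable payoffs. We determine the payoff sets of both classes.

**Proof overview.** We start from a terminal payoff and kill the play with probability $\frac12$ at each step. We compensate by doubling the rewards at each step. To obtain continuity at the plays that are never killed, we add the lifetime of the play to the payoff. A hidden random sign cancels the lifetime in expectation, and separates the positive and negative parts of the rewards.

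**Theorem 7.1.** Let $C\subseteq\mathbb R^d$.

1. The set $C$ is the payoff set of a continuous universally square integrable payoff in a finite POMDP if and only if it is non-empty, compact and convex.
2. The set $C$ is the payoff set of a continuous universally integrable payoff in a finite POMDP if and only if it is non-empty, bounded, convex and analytic.

*Proof.* The conditions are necessary by Theorems 2.2 and 5.2. For sufficiency in Item 1, recall that every non-empty compact metric space is a continuous image of $\{0,1\}^\omega$. A continuous surjection onto $C$ is a suitable payoff on the MDP with one state and two actions.

For Item 2, take from Theorem 5.2 a finite blind POMDP $\mathfrak P$, with initial state $s_0$, and a terminal payoff whose set of pure payoffs is $C$. For each terminal $t$, let $\mathbf r^{+}(t)$ and $\mathbf r^{-}(t)$ be the component-wise positive and negative parts of $\mathbf r(t)-\mathbf r_\infty$.

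We define a blind POMDP $\mathfrak P'$. Its states are a new initial state, an absorbing state $\dagger$, and the pairs $(s,\varsigma)$ of a state of $\mathfrak P$ and a sign. From the initial state, every action leads to $(s_0,+)$ or $(s_0,-)$, with probability $\frac12$ each. From $(s,\varsigma)$, an action leads to $\dagger$ with probability $\frac12$. Otherwise, it simulates one step of $\mathfrak P$ and keeps the sign.

Consider a play from the initial state, with sign $\varsigma$. Let $\nu\in\mathbb N\cup\{\infty\}$ be its number of simulated steps. Let $\mathbf b=2^{n+1}\mathbf r^\varsigma(t)$ if the play first visits a terminal $t$ after $n$ simulated steps, and $\mathbf b=\mathbf 0$ if it visits no terminal. Its payoff is
$$\bar f=\mathbf r_\infty+\varsigma\,(\nu\mathbf 1+\mathbf b),$$
where $\mathbf 1$ is the all-ones vector. Plays that start in another state have payoff $\mathbf 0$.

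This payoff is locally constant at plays that start in another state or that reach $\dagger$. At any other play, all its components equal $\varsigma\cdot\infty$. Every play that shares the sign and the first $k$ simulated steps of such a play satisfies $\varsigma(\bar f-\mathbf r_\infty)\ge k\mathbf 1$, because $\mathbf b\ge\mathbf 0$. Hence $\bar f$ is continuous.

A pure strategy of $\mathfrak P'$ consists of an irrelevant first action followed by a pure strategy $w$ of $\mathfrak P$. Let $P_w(n,t)$ be the probability that $\mathfrak P$ first reaches $t$ after $n$ steps under $w$. In $\mathfrak P'$, the probability of having sign $\varsigma$ and first visiting $t$ after $n$ simulated steps is $2^{-n-1}P_w(n,t)$. Furthermore, $\nu$ has expectation $1$ and is independent of the sign. We obtain
$$\mathbb E(\mathbf b)=\sum_{n,t}P_w(n,t)\bigl(\mathbf r^+(t)+\mathbf r^-(t)\bigr),$$
which is bounded independently of $w$. By Theorem 2.2, $\bar f$ is universally integrable. Finally,
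$$\mathbb E(\bar f)=\mathbf r_\infty+\sum_{n,t}P_w(n,t)\bigl(\mathbf r(t)-\mathbf r_\infty\bigr),$$
which is the expected terminal payoff of $w$ in $\mathfrak P$. Thus $\mathsf{Pay}^{\mathsf{pure}}(\bar f)=C$, and $\mathsf{Pay}(\bar f)=C$ by Theorem 2.2. ∎

## References

[ADH97] L. M. Adleman, J. DeMarrais and M.-D. A. Huang. Quantum computability. *SIAM Journal on Computing*, 26(5), 1997.

[AM26] R. A. Anderson and G. Montúfar. The value function semi-algebraic set in partially observable Markov decision processes. arXiv:2606.03048, 2026.

[CL89] A. Condon and R. J. Lipton. On the complexity of space bounded interactive proofs. In *FOCS*, 1989.

[CSV11] R. Chadha, A. P. Sistla and M. Viswanathan. Probabilistic Büchi automata with non-extremal acceptance thresholds. In *VMCAI*, 2011.

[CSZ22] K. Chatterjee, R. Saona and B. Ziliotto. Finite-memory strategies in POMDPs with long-run average objectives. *Mathematics of Operations Research*, 47(1), 2022. arXiv:1904.13360.

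[Dat03] R. S. Datta. Universality of Nash equilibria. *Mathematics of Operations Research*, 28(3), 2003.

[DY18a] M. Dimitrijevs and A. Yakaryılmaz. Postselecting probabilistic finite state recognizers and verifiers. arXiv:1807.05169, 2018.

[DY18b] M. Dimitrijevs and A. Yakaryılmaz. Probabilistic verification of all languages. arXiv:1807.04735, 2018.

[EKVY08] K. Etessami, M. Kwiatkowska, M. Y. Vardi and M. Yannakakis. Multi-objective model checking of Markov decision processes. *Logical Methods in Computer Science*, 4(4), 2008.

[FKP12] V. Forejt, M. Kwiatkowska and D. Parker. Pareto curves for probabilistic model checking. In *ATVA*, 2012.

[Fre81] R. Freivalds. Probabilistic two-way machines. In *MFCS*, 1981.

[GO10] H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In *ICALP*, 2010.

[Har86] D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *Journal of the ACM*, 33(1), 1986.

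[HU79] J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.

[Joh48] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant on his 60th Birthday*. Interscience, 1948.

[Kec95] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[KLC98] L. P. Kaelbling, M. L. Littman and A. R. Cassandra. Planning and acting in partially observable stochastic domains. *Artificial Intelligence*, 101(1–2), 1998.

[KW14] T. Kucherenko and C. Wolf. Geometry and entropy of generalized rotation sets. *Israel Journal of Mathematics*, 199, 2014.

[LSV11] E. Lehrer, E. Solan and Y. Viossat. Equilibrium payoffs of finite games. *Journal of Mathematical Economics*, 47(1), 2011.

[MHC03] O. Madani, S. Hanks and A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence*, 147(1–2), 2003.

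[Mos09] Y. N. Moschovakis. *Descriptive Set Theory*. Second edition, American Mathematical Society, 2009.

[MR25] J. C. A. Main and M. Randour. Mixing any cocktail with limited ingredients: on the structure of payoff sets in multi-objective POMDPs and its impact on randomised strategies. arXiv:2502.18296, 2025.

[NH69] M. Nasu and N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. *Information and Control*, 15(3), 1969.

[Rab63] M. O. Rabin. Probabilistic automata. *Information and Control*, 6(3), 1963.

[Roc70] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[Rot24] G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

[VV16] G. Vigeral and Y. Viossat. Semi-algebraic sets and equilibria of binary games. *Operations Research Letters*, 44(1), 2016.
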